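\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{proposition}[Th]{Proposition}
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{remark}[Th]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathsf b}
\newcommand{\dd}{\mathsf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{Discretization schemes for parabolic SPDEs with measurable drift and multiplicative noise in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the space, implicit and explicit finite difference schemes for the stochastic heat equation on $[0,1]^d$, driven by a multiplicative Gaussian noise with space correlation $|x-y|^{-\alpha}$. If the diffusion coefficient is Lipschitz, bounded and non-degenerate, we show that the strong orders $1-\frac\alpha2$ in space and $\frac12-\frac\alpha4$ in time hold, without any loss, for drifts of linear growth which are only measurable in the unknown. No method using the same increments of the noise converges faster.
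\end{abstract}

\section{Introduction}

I.~Gy\"ongy \cite{G1,G2} studied finite difference approximations of
\begin{equation}\label{spde}
\frac{\partial u}{\partial t}=\Delta u+b(t,x,u)+\sigma(t,x,u)\,\dot F
\end{equation}
on $[0,1]$, when $\dot F$ is the space-time white noise. For Lipschitz coefficients he obtained the strong orders $\frac12$ in space and $\frac14$ in time, which A.~Davie and J.~Gaines \cite{DG} showed to be sharp. For a measurable drift and a non-degenerate noise he proved convergence without a rate; see also R.~Pettersson and M.~Signahl \cite{PS}.

A.~Millet and P.-L.~Morien \cite{MM} extended the first result to $Q=[0,1]^d$ and to a noise with space correlation $|x-y|^{-\alpha}$, $0<\alpha<2\wedge d$. For Lipschitz coefficients and $u_0\in\mathcal C^3(Q)$, their Theorems 3.3 and 3.4 show that the implicit scheme $u^{n,m}$ with meshes $1/n$ and $T/m$ satisfies
\begin{equation}\label{rate}
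\sup_{(t,x)\in[0,T]\times Q}\E\big(|u(t,x)-u^{n,m}(t,x)|^{2p}\big)\le C\big(n^{-(2-\alpha)p}+m^{-(1-\frac\alpha2)p}\big).
\end{equation}
They also treat the space scheme and the explicit scheme. C.-E.~Br\'ehier, D.~Cohen, L.~Quer-Sardanyons and J.~Ulander \cite{BCQU} recently analysed an exponential integrator for this equation, again with Lipschitz coefficients.

The rates known to us for irregular drifts concern additive white noise in dimension one. O.~Butkovsky, K.~Dareiotis and M.~Gerencs\'er \cite{BDG} proved that the explicit scheme has orders $\frac12-\epsilon$ and $\frac14-\epsilon$ when $b$ is bounded and measurable. They left coloured and multiplicative noises open. L.~Gouden\`ege, E.~Haress and A.~Richard \cite{GHR} treated distributional drifts. For multiplicative white noise, well-posedness with an irregular drift is studied in \cite{BGP} and \cite{DHL}. The latter paper uses Malliavin calculus, with $\sigma\in\mathcal C^4$. For finite-dimensional equations with a measurable drift and a smooth elliptic diffusion coefficient, the Euler scheme has order $\frac12-\epsilon$ \cite{DGL}.

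In this paper we remove the Lipschitz condition on $b$ from (\ref{rate}). Theorem \ref{main} states that {\em if $\sigma$ is Lipschitz and lies between two positive constants, then (\ref{rate}) holds for drifts of linear growth which are only Borel functions of $u$}. It covers every dimension, every $\alpha\in]0,2\wedge d[$, the white noise in dimension one, the three schemes, and both Dirichlet and Neumann conditions. There is no loss in the exponents and no logarithmic factor, and $u_0$ need only belong to $\mathcal C^{1-\alpha/2}(Q)$. Theorem \ref{lower} gives a matching lower bound for each such equation.

Some non-degeneracy is necessary, since (\ref{spde}) is in general ill-posed when $\sigma=0$. We make two further assumptions which are absent from \cite{MM}: $\sigma$ is bounded and, if it depends on $(t,x)$, its H\"older exponents in these variables strictly exceed those of \cite{MM}. Without them we only obtain the weaker conclusions of Remark \ref{rem}.

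The main estimate, Lemma \ref{key}, bounds the difference between the conditional laws of the solution and of the scheme at one point, tested on a bounded Borel function, by the strong error. It relies on three known tools: the freezing of coefficients as in N.~Fournier and J.~Printems \cite{FP}, Levi's parametrix, which V.~Konakov and E.~Mammen \cite{KM} applied to discretizations, and K.~L\^e's stochastic sewing \cite{L}, used for the drift as in \cite{BDG,DGL}. When $\sigma$ is merely Lipschitz, a direct bound on the parametrix gives the same contribution at every dyadic time scale. The resulting logarithm would destroy the rate in Gronwall's lemma. To remove it we split $\sigma$, at each scale, into two parts. The smooth part is handled by a Gaussian integration by parts on a slightly longer scale. The rough part is small and is used as a new test function in the estimate being proved.

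Section 2 describes the schemes. The convergence results are proved in section 3, using the estimates of section 4. Section 5 contains the lower bound, and the Appendix gathers the estimates of the Green functions.

\section{Formulation of the problem}

Fix $T>0$ and a filtered probability space $(\Omega,\FF,(\FF_t),\PP)$. Let $F$ be a Gaussian $(\FF_t)$-martingale measure on $Q$ with covariance measure $dt\,f(dy_1,dy_2)$; see \cite{W,D}. Either $f(dy_1,dy_2)=|y_1-y_2|^{-\alpha}dy_1dy_2$ with $0<\alpha<2\wedge d$, or $d=\alpha=1$ and $F$ is the space-time white noise. Set
\[H=\tfrac12-\tfrac\alpha4\in\,]0,\tfrac12[,\qquad \|\varphi\|_\HH^2=\iint\varphi(y_1)\varphi(y_2)\,f(dy_1,dy_2).\]
Let $|\cdot|_1$ and $|\cdot|_\infty$ be the $L^1$ and supremum norms of functions. Put $[\varphi]=\sup_y\int_Q|\varphi(y')|\,|y-y'|^{-\alpha}dy'$, and $[\varphi]=|\varphi|_\infty$ for the white noise. Then
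\begin{equation}\label{pot}
\iint|\varphi_1(y_1)\varphi_2(y_2)|\,df\le|\varphi_1|_1[\varphi_2],\qquad[\varphi]\le C|\varphi|_1^{1-\alpha/d}|\varphi|_\infty^{\alpha/d}.
\end{equation}

For $P=(t,x)$ and $P'=(t',x')$, let $D=D(P,P')=|t-t'|+|x-x'|^2$. We suppose that $b$ is Borel and that, for some $\gamma>H$,
\begin{align}
&C^{-1}\le\sigma\le C,&&|\sigma(P,z)-\sigma(P',z')|\le C\,(D^\gamma+|z-z'|),\label{hs}\\
&|b(P,z)|\le C(1+|z|),&&|b(P,z)-b(P',z)|\le C\,D^H.\label{hb}
\end{align}
Decreasing $\gamma$, we assume that $\gamma<2H\wedge\frac12$. Then $\nu=\gamma-H$ satisfies $0<\nu<H\wedge\frac14$. The initial condition $u_0$ belongs to $\mathcal C^{2H}(Q)$, and vanishes on $\partial Q$ in the Dirichlet case.

Let $G_t(x,y)$ be the Green function of $\partial_t-\Delta$ on $Q$ with homogeneous Dirichlet or Neumann conditions. A solution of (\ref{spde}) is a continuous adapted field such that
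\begin{align}\label{mild}
u(t,x)={}&\int_QG_t(x,y)u_0(y)\,dy\nonumber\\
&+\int_0^t\!\!\int_QG_{t-r}(x,y)\big[b(r,y,u(r,y))\,dy\,dr+\sigma(r,y,u(r,y))\,F(dr,dy)\big].
\end{align}

\subsection{Space discretization scheme}
Let $n\ge2$, $h=1/n$, and divide $Q$ into cubic cells of side $h$. The node $\kappa_n(y)$ of the cell containing $y$ is its lower corner in the Dirichlet case and its centre in the Neumann case. The cell with node $x$ is denoted by $\Box_x$. Let $\Delta_n$ be the nearest neighbour Laplacian, functions of the nodes being extended across the faces of $Q$ by odd (Dirichlet) or even (Neumann) reflection. All the schemes start from the values of $u_0$ at the nodes, and vanish at the nodes of $\partial Q$. At the other nodes, the space scheme solves
\[du^n(t,x)=\big[\Delta_nu^n(t,x)+b(t,x,u^n(t,x))\big]dt+n^d\sigma(t,x,u^n(t,x))\,F(dt,\Box_x).\]
A finite-dimensional equation with a bounded Borel drift and a bounded, continuous, uniformly elliptic diffusion matrix which is Lipschitz in space has a unique strong solution \cite{V}. By localization, $u^n$ is well defined.

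\subsection{Implicit and explicit space-time schemes}
Let $\tau=T/m$ and $t_i=i\tau$. The implicit scheme $u^{n,m}$ ($\iota=1$) and the explicit scheme $u^n_m$ ($\iota=0$) take at time $t_i$ the values $\vec u_i$ given by
\[\vec u_{i+1}(x)=\vec u_i(x)+\tau\Delta_n\vec u_{i+\iota}(x)+\tau b(t_i,x,\vec u_i(x))+n^d\sigma(t_i,x,\vec u_i(x))\,F(]t_i,t_{i+1}]\times\Box_x).\]
For the explicit scheme we always impose the stability condition $2d\,n^2\tau\le\bar q<1$, with $\bar q$ fixed.

\subsection{A common evolution formulation}
Let $\underline t=\tau\lfloor t/\tau\rfloor$; for the space scheme, set $\tau=0$ and $\underline t=t$. We denote by $v(t,x)$ the value of any one of the three schemes at $(\underline t,\kappa_n(x))$, and we put
\[\eps=h^2+\tau,\qquad\delta=\eps^H,\qquad\chi(\theta)=1\wedge\frac\eps\theta,\qquad\eps^u=0,\qquad\eps^v=\eps.\]
According to the scheme, let $\mathcal S_\theta$ be the matrix $e^{\theta\Delta_n}$, $(1-\tau\Delta_n)^{-\theta/\tau}$ or $(1+\tau\Delta_n)^{\theta/\tau}$. Let $\hat G_\theta(x,y)=n^d\mathcal S_\theta(\kappa_n(x),\kappa_n(y))$, with the value $0$ if one of the nodes is on $\partial Q$. Define
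\[K^u_{t,r}=G_{t-r},\qquad K^v_{t,r}=\hat G_{\underline t-\underline r}\,1_{\{r<\underline t\}},\]
where $\underline t-\underline r$ is replaced by $\underline t-\underline r-\tau$ for the explicit scheme. Set $\sigma^u(r,y,z)=\sigma(r,y,z)$ and $\sigma^v(r,y,z)=\sigma(\underline r,\kappa_n(y),z)$. For $X\in\{u,v\}$, write $\sigma^X(r,y)=\sigma^X(r,y,X(r,y))$, and define $b^X(r,y)$ in the same way. Then $X(t,x)=X_t(t,x)$, where for $s\le t$
\begin{equation}\label{evol}
X_s(t,x)=X_0(t,x)+\int_0^s\!\!\int_QK^X_{t,r}(x,y)\big[b^X(r,y)\,dy\,dr+\sigma^X(r,y)\,F(dr,dy)\big].
\end{equation}
Here $X_0(t,x)$ is $\int G_t(x,y)u_0(y)dy$ if $X=u$, and $\int\hat G_{\underline t}(x,y)u_0(\kappa_n(y))dy$ if $X=v$.

Let $\rho(x)$ be the distance from $x$ to $\partial Q$, and $\omega_\theta(x,y)=1+|x-y|/\sqrt\theta$. We write $\E_s=\E(\cdot\,|\FF_s)$, $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $\|\xi\|_{q|s}=\operatorname{ess\,sup}(\E_s|\xi|^q)^{1/q}$. The last quantity is nondecreasing in $s$, and
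\begin{equation}\label{cs}
\big\|\E_s|\xi\xi'|\big\|_p\le\|\xi\|_{2|s}\|\xi'\|_p\qquad(p\ge2).
\end{equation}
For $q\ge2$, $k$ deterministic and $\xi$ predictable, the inequalities of Burkholder and Minkowski and (\ref{pot}) give
\begin{equation}\label{bdg}
\Big\|\int_s^{s'}\!\!\!\int_Qk\,\xi\,dF\Big\|^2\le C_q\sup_{r,y}\|\xi(r,y)\|^2\int_s^{s'}|k(r,\cdot)|_1\,[k(r,\cdot)]\,dr,
\end{equation}
where $\|\cdot\|$ is either $\|\cdot\|_q$ or $\|\cdot\|_{q|s}$. The positive constants $c,C$ never depend on $n$ or $m$.

\section{Convergence results}

We begin with an a priori bound.

\begin{proposition}\label{tails}
If $X$ is a solution of (\ref{mild}) or one of the schemes, then for every $N\ge1$, $\PP(\sup_{t,x}|X(t,x)|\ge N)\le Ce^{-cN^2}$.
\end{proposition}
\pf Let $\mathcal W(t,x)$ be the stochastic integral in $X(t,x)$. By (\ref{G}), (\ref{K1}) and (\ref{K5}), $\mathcal W(P)-\mathcal W(P')$ is the final value of a continuous martingale whose bracket is at most $CD^{\gamma/2}$. Here $P,P'$ are grid points if $X=v$. These increments are thus sub-Gaussian, and Dudley's chaining bound gives $\PP(\sup|\mathcal W|\ge N)\le Ce^{-cN^2}$. Since $|K^X_{t,r}(x,\cdot)|_1\le1$, Gronwall's lemma gives $\sup|X|\le C(1+\sup|\mathcal W|)$. \qquad$\Box$

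\medskip
Most of the work is done under the following condition, in which $p\ge2$ is fixed and $u$ need only be an approximate solution.
\begin{quote}
{\bf (B)} We have $|b|\le\bb$, where $\bb\ge1$. The field $u$ satisfies (\ref{evol}) with $\sigma^u(r,y)=\sigma(r,y,u(r,y))$ and with a predictable drift $b^u$ such that $|b^u|\le\bb$ and $\sup_{r,y}\|b^u(r,y)-b(r,y,u(r,y))\|_p\le\dd$.
\end{quote}
Under (B), {\em the constants do not depend on $\bb$ or $\dd$}, and we set
\[\EE(t)=\bb\delta+\dd+\sup_{r\le t,\,y\in Q}\|u(r,y)-v(r,y)\|_p<\infty,\qquad\eta(\theta)=\theta^H+\bb\,\theta^{1-H}.\]

\begin{proposition}\label{reg}
Assume (B). Let $X\in\{u,v\}$, $q\ge2$, $P=(t,x)$, $P'=(t',x')$ and $s\le s'\le t\le t'$. If $\eta(s'-s)\le1$, then
\begin{align}
\|(X_{s'}-X_s)(P)\|_{q|s}&\le C(s'-s)^H,\label{r1}\\
\|(X_{s'}-X_s)(P)-(X_{s'}-X_s)(P')\|_{q|s}&\le C(D+\eps^X)^H.\label{r2}
\end{align}
Moreover, with $e_s=v_s-u_s$,
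\begin{gather}
\|X_s(P)-X_s(P')\|_q\le C\bb\,(D+\eps^X)^H,\label{r3}\\
\|e_s(P)\|_p\le C\EE(s),\qquad\|e_s(P)-e_s(P')\|_p\le C\EE(s)\Big(\frac{D+\eps}{t-s}\Big)^\nu.\label{r4}
\end{gather}
\end{proposition}
\pf Inequality (\ref{r1}) follows from (\ref{bdg}) and (\ref{K1}). Let $D'=D+\eps^X$. By (\ref{G}) and (\ref{K3}), the squared norm of the stochastic integral in (\ref{r2}) is at most $C\int_0^\infty(1\wedge\frac{D'}\theta)^{2\gamma}\theta^{2H-1}d\theta\le CD'^{2H}$. The drift is at most $C\bb\int_0^{s'-s}(D'/\theta)^Hd\theta\le C\eta(s'-s)D'^H$. This proves (\ref{r2}).

The same computation on $[0,s]$ gives (\ref{r3}) for the two integrals. For the initial term we use (\ref{K4}) and the fact that the extension of $u_0$ by reflections is $2H$-H\"older on $\RR^d$.

Define $\bar v_s$ as $v_s$, with $G_t$ and $G_{t-r}$ in place of $\hat G_{\underline t}$ and $K^v_{t,r}$ and with the same integrands. Let $\bar v(t,x)=\bar v_t(t,x)$. We have
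\[\int_{t-s}^T\chi(\theta)^{2\gamma}\theta^{2H-1}d\theta\le C\delta^2\chi(t-s)^{2\nu},\qquad\int_{t-s}^T\chi(\theta)^\gamma d\theta\le C\delta\chi(t-s)^\nu.\]
Hence (\ref{K3}) and (\ref{K4}) yield
\begin{equation}\label{vbar}
\|v_s(P)-\bar v_s(P)\|_p\le C\bb\delta\,\chi(t-s)^\nu.
\end{equation}
By the semigroup property,
\begin{equation}\label{semi}
(\bar v_s-u_s)(P)=\int_QG_{t-s}(x,y)\,(\bar v-u)(s,y)\,dy.
\end{equation}
Since $\|(\bar v-u)(s,y)\|_p\le C\EE(s)$, (\ref{r4}) follows from (\ref{vbar}), (\ref{semi}) and (\ref{G}). \qquad$\Box$

\medskip
The first convergence result concerns bounded drifts. The size of the constant will matter.

\begin{Th}\label{bounded}
Under (B), $\ \sup_{t,x}\|u(t,x)-v(t,x)\|_p\le\exp\big(C\bb^{1/(1-H)}\big)\,(\delta+\dd)$.
\end{Th}
\pf For $s<t$,
\[(\bar v-u)(t,x)=(\bar v_s-u_s)(t,x)+\int_s^t\!\!\int_QG_{t-r}(x,y)\big[(b^v-b^u)\,dy\,dr+(\sigma^v-\sigma^u)\,F(dr,dy)\big].\]
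The first term has norm at most $C\EE(s)$ by (\ref{semi}). The stochastic integral has norm at most $C(t-s)^H\EE(t)$. If $\eta(t-s)\le c_0$, Lemma \ref{key} below bounds the drift by $C\bb(t-s)^{1-H}\EE(t)$. With (\ref{vbar}), this gives
\[\EE(t)\le C\EE(s)+C\eta(t-s)\EE(t).\]
Thus $\EE(t)\le2C\EE(s)$ whenever $t-s\le c\,\bb^{-1/(1-H)}$. Since $\EE(0)\le C(\bb\delta+\dd)$, the result follows by iteration. \qquad$\Box$

\medskip
We now prove the main result. Existence and uniqueness are included to make the statement self-contained.

\begin{Th}\label{main}
Assume (\ref{hs}) and (\ref{hb}), and let $u_0\in\mathcal C^{1-\alpha/2}(Q)$, with $u_0=0$ on $\partial Q$ in the Dirichlet case. Then (\ref{mild}) has a unique solution $u$. For every $p\ge1$ there is a constant $C$ such that, for all $n\ge2$ and $m\ge1$,
\begin{align*}
\sup_{(t,x)\in[0,T]\times Q}\E\big(|u(t,x)-u^n(t,x)|^{2p}\big)&\le C\,n^{-(2-\alpha)p},\\
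\sup_{(t,x)\in[0,T]\times Q}\E\big(|u(t,x)-u^{n,m}(t,x)|^{2p}\big)&\le C\big(n^{-(2-\alpha)p}+m^{-(1-\frac\alpha2)p}\big).
\end{align*}
The second bound holds for $u^n_m$ if $2d\,n^2T/m\le\bar q<1$. The schemes may be extended off the grid as step functions or by linear interpolation.
\end{Th}
\pf {\em Existence for bounded $b$.} Let $b_j$ be mollifications of $b$ in the variable $z$. They are Lipschitz in $z$, so the corresponding equations have solutions $u^{(j)}$, by Picard iteration. Let $v^{(j)}$ be the corresponding implicit schemes.

We use the following consequence of the theorems of Egorov and Lusin: if $\xi_j\to\xi$ in probability and the laws of the $\xi_j$ are uniformly absolutely continuous, then $b_j(t,x,\xi_j)\to b(t,x,\xi)$ in probability. Extract a subsequence along which $b_j(0,x,u_0(x))$ converges for all rational $x$. Fix the mesh. For $i\ge1$ and a node $x\notin\partial Q$, the variable $v^{(j)}(t_i,x)$ is Gaussian given $\FF_{t_{i-1}}$, with a variance bounded below uniformly in $j$. By induction on $i$, it converges in probability, and hence in $L^2$ because its moments are bounded.

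Theorem \ref{bounded} now gives $\limsup_{j,k}\sup_{t,x}\|u^{(j)}-u^{(k)}\|_2\le C\delta$ for every mesh. So $u^{(j)}$ converges to some $u$. By Lemma \ref{gauss}, for $t>0$, $x\notin\partial Q$ and all small $\theta$,
\[\PP\big(u^{(j)}(t,x)\in E\big)\le C\eta(\theta)+C\theta^{-H}\,\mathrm{Leb}(E).\]
These laws are therefore uniformly absolutely continuous, and we may pass to the limit in (\ref{mild}). By (\ref{r3}), $u$ has a continuous version.

{\em Existence and speed of convergence in general.} For an integer $N\ge1$, let $u^{[N]}$ and $v^{[N]}$ correspond to the drift $b^{[N]}=b\,1_{\{|z|\le N\}}$. On $\{\sup|v|<N\}$ we have $v^{[N]}=v^{[N+1]}=v$. Thus $\PP(v^{[N+1]}\not\equiv v^{[N]})\le Ce^{-cN^2}$ for every mesh. Let the mesh tend to $0$, and apply Theorem \ref{bounded} at finitely many points. By continuity of the paths, we obtain $\PP(u^{[N+1]}\not\equiv u^{[N]})\le Ce^{-cN^2}$.

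Almost surely, the sequence $u^{[N]}$ is therefore eventually constant. Its limit $u$ solves (\ref{mild}). With $w_N=(u^{[N]}-v^{[N]})(t,x)$,
\[(u-v)(t,x)=w_1+\sum_{N\ge1}(w_{N+1}-w_N).\]
The $N$-th term vanishes outside an event of probability $Ce^{-cN^2}$. By Schwarz's inequality and Theorem \ref{bounded} in $L^{4p}$, its $L^{2p}$ norm is at most $C\delta\exp(CN^{1/(1-H)}-cN^2)$. As $1/(1-H)<2$, the series converges and $\|(u-v)(t,x)\|_{2p}\le C\delta$.

The proof of (\ref{r3}) and Proposition \ref{tails} give $\|u(P)-u(P')\|_{2p}\le CD^H$. Hence the same bound holds for the linear interpolations.

{\em Uniqueness.} Let $u'$ be any solution. Let $\tilde u$ solve the equation with the Lipschitz diffusion coefficient $\sigma$ and the given drift $b^{[N]}(r,y,u'(r,y))$. By Gronwall's lemma, $\tilde u=u'$ until $\sup_x|u'|$ reaches $N$. By Proposition \ref{tails}, $\tilde u$ satisfies (B) for $b^{[N]}$ with $p=2$, $\bb=CN$ and $\dd=CNe^{-cN^2}$. Compare $\tilde u$ and $u^{[N]}$ with $v^{[N]}$, and let the mesh tend to $0$. This gives $\|\tilde u-u^{[N]}\|_2\le\exp(CN^{1/(1-H)})\,\dd$, which tends to $0$ as $N\to\infty$. Hence $u'=u$. \qquad$\Box$

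\begin{remark}\label{rem}\rm
(i) If (\ref{hs}) only holds with $D^H$ in place of $D^\gamma$, as in \cite{MM}, then $\|u-v\|_{2p}\le C\delta\log(2+1/\eps)$. Indeed, the larger exponent in (\ref{hs}) is used only in Step 4 of the proof of Lemma \ref{key}, where $\eps^\gamma/\theta$ becomes $\delta/\theta$. It suffices to add $\delta\log(2+1/\eps)$ to $\dd$.

(ii) Suppose that $C^{-1}\le\sigma\le C$ is replaced by $\sigma>0$. Then there is a solution $u$ such that the variables $\delta^{-1}(u-v)(t,x)$ are tight, uniformly in $(t,x)$ and in the mesh. Indeed, linear growth and Gronwall's lemma bound the moments of $v(t,x)$. Kolmogorov's criterion then gives Proposition \ref{tails} for $v$ with the bound $CN^{-2}$. Truncate also $\sigma$, replacing $z$ by $(-N)\vee z\wedge N$. The construction above yields $\PP(|u-v|(t,x)>M\delta)\le C/N+C_N/M$.
\end{remark}

\section{Refined estimates of differences of conditional laws}

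Condition (B) is in force in this section. Let $g(V,\cdot)$ be the centred Gaussian density of variance $V$. Primes denote derivatives in its second variable, so that $\partial_Vg=\frac12g''$. If $V$ and $\tilde V$ are of order $\ell^2$, then
\begin{equation}\label{gb}
|g^{(j)}(V,w)|\le\frac{C_j}{\ell^{j+1}}\,e^{-cw^2/\ell^2},\qquad
|g^{(j)}(V,w)-g^{(j)}(\tilde V,w)|\le\frac{|V-\tilde V|}{\ell^2}\,\frac{C_j}{\ell^{j+1}}\,e^{-cw^2/\ell^2}.
\end{equation}
Put $\mathcal N\psi(w,V)=\int\psi(z)g(V,w-z)\,dz$.

\begin{lemma}\label{gauss}
Let $X\in\{u,v\}$ and $s<t$, with $s<\underline t$ if $X=v$. Suppose that $\eta(t-s)\le1$ and $A(t-s+\eps^X)\le\rho(x)^2$, where $A$ is the constant in (\ref{K2}). Set
\[\hat V_s=\int_s^t\big\|K^X_{t,r}(x,\cdot)\,\sigma^X(r,\cdot,X_s(r,\cdot))\big\|_\HH^2\,dr.\]
Then, for every Borel function $\psi$ with $|\psi|\le1$,
\[\big|\E_s\psi(X(t,x))-\mathcal N\psi(X_s(t,x),\hat V_s)\big|\le C\eta(t-s+\eps^X).\]
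\end{lemma}
\pf This is a bound in total variation, so we may take $\psi$ continuous. If $X=v$ we may replace $t$ by $\underline t$. Let $\theta_j=2^{-j}(t-s)$, $s_j=t-\theta_j$, $M_j=X_{s_j}(t,x)$ and $\ell_j^2=\theta_j(\theta_j+\eps^X)^{2H-1}$. Let $\tilde V_j$ be the part of the integral $\hat V_{s_j}$ taken over $[s_{j+1},t]$, and let
\[Z_j=\int_{s_j}^{s_{j+1}}\!\!\!\int_QK^X_{t,r}(x,y)\,\sigma^X(r,y,X_{s_j}(r,y))\,F(dr,dy).\]
Since $Z_j$ is Gaussian given $\FF_{s_j}$, we have $\mathcal N\psi(M_j,\hat V_{s_j})=\E_{s_j}\mathcal N\psi(M_j+Z_j,\tilde V_j)$. By (\ref{K1}), (\ref{K2}) and the positivity of $K^X$, $f$ and $\sigma$, both $\tilde V_j$ and $\hat V_{s_{j+1}}$ are of order $\ell_j^2$. By (\ref{r1}),
\[\E_{s_j}|M_{j+1}-M_j-Z_j|\le C\ell_j\theta_j^H+\bb\theta_j,\qquad\E_{s_j}|\hat V_{s_{j+1}}-\tilde V_j|\le C\ell_j^2\theta_j^H.\]
Hence (\ref{gb}) gives
\[\big|\E_{s_j}\mathcal N\psi(M_{j+1},\hat V_{s_{j+1}})-\mathcal N\psi(M_j,\hat V_{s_j})\big|\le C\theta_j^H+C\bb\,\theta_j^{1/2}(\theta_0+\eps^X)^{1/2-H}.\]
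It remains to sum over $j$, since $\mathcal N\psi(M_j,\hat V_{s_j})\to\psi(X(t,x))$. \qquad$\Box$

\medskip
The next lemma is the core of the paper. For given $(t,x)$, put
\[\zeta_r=\int_QG_{t-r}(x,y)\,(b^v-b^u)(r,y)\,dy.\]

\begin{lemma}\label{key}
There are constants $c_0\in]0,1]$ and $C$ with the following properties. If $s<t$ and $\eta(t-s)\le c_0$, then for every bounded Borel function $\psi$ and every $x$,
\begin{equation}\label{k1}
\big\|\E_s[\psi(v(t,x))-\psi(u(t,x))]\big\|_p\le C|\psi|_\infty\,\EE(t)\,\big[(t-s)^{-H}+\rho(x)^{-2H}\big].
\end{equation}
If $s<s'\le t$ and $\eta(s'-s)\le c_0$, then $\|\int_s^{s'}\zeta_r\,dr\|_p\le C\bb\,(s'-s)^{1-H}\EE(s')$.
\end{lemma}
\pf Let $c_0\le1$, to be chosen later; the constants below do not depend on it. Let $\Lambda$ be the smallest constant for which (\ref{k1}) holds for the given pair $(u,v)$. It is finite because $\EE\ge\delta$. We must bound it uniformly.

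The difference $b^v-b^u$ equals $b(r,y,v)-b(r,y,u)$ up to a term of $L^p$ norm at most $C\delta+\dd$. By the definition of $\Lambda$ and (\ref{bord}), for $\eta(r-s)\le c_0$,
\begin{equation}\label{z1}
\|\E_s\zeta_r\|_p\le C\bb(1+\Lambda)\EE(r)\big[(r-s)^{-H}+(t-r)^{-H}\big].
\end{equation}
Lemma \ref{sew} then gives, for $\eta(s'-s)\le c_0$,
\begin{equation}\label{z2}
\Big\|\int_s^{s'}\zeta_r\,dr\Big\|_p\le C\bb(1+\Lambda)(s'-s)^{1-H}\EE(s').
\end{equation}
So the second assertion follows from the first.

Let $|\psi|\le1$, $S=t-s$ and $\EE=\EE(t)$. We shall prove that if $\eta(S)\le c_0$ and $4\eps\le S\le\rho(x)^2/(2A)$, then
\begin{equation}\label{goal}
\big\|\E_s[\psi(v(t,x))-\psi(u(t,x))]\big\|_p\le C(1+c_0\Lambda)\,\EE\,S^{-H}.
\end{equation}
This is enough. Indeed, if only $\eta(S)\le c_0$ is assumed, let $S'=S\wedge\frac{\rho(x)^2}{2A}$. If $S'\ge4\eps$, condition first on $\FF_{t-S'}$ and use (\ref{goal}). Otherwise use the bound $2\le C\delta S'^{-H}$. Thus $\Lambda\le C(1+c_0\Lambda)$, and $\Lambda\le2C$ for $c_0$ small.

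\step{Step 1. The parametrix.} Let $s_1=t-S/2$ and $t_*=t-2\eps$. For $r\in[s_1,t_*]$ we write
\[\theta=t-r,\qquad\ell=\theta^H,\qquad\mu=\max(2\theta/S,\ \eps/\theta)\le1.\]
Note that $\delta\le\ell\le\mu^H$ and $r-\theta\ge s$. Moreover $\int_{s_1}^{t_*}\mu^c\,\theta^{-1}dr\le C$ for each fixed $c>0$.

Let $P_0=(t,x)$ and $M^X_r=X_r(P_0)$. Let $o(r,y)=u_s(r,y)-u_s(P_0)$, which is $\FF_s$-measurable. Define
\begin{gather*}
a_r^X(z)=\big\|K^X_{t,r}(x,\cdot)\,\sigma(r,\cdot,z+o(r,\cdot))\big\|_\HH^2,\qquad V_r^X(z)=\int_r^ta^X_{r'}(z)\,dr',\\
\Gamma^X_r(w)=\int\psi(z)\,g(V^X_r(z),w-z)\,dz.
\end{gather*}
By (\ref{K1})--(\ref{K3}) and since $\gamma<2H$, for $r\in[s_1,t_*]$,
\begin{equation}\label{V}
c\ell^2\le V^X_r(z)\le C\ell^2,\qquad|V^v_r(z)-V^u_r(z)|\le C\ell^2(\eps/\theta)^\gamma.
\end{equation}
As $(\eps/\theta)^\gamma\le\delta/\ell$, (\ref{gb}) and (\ref{r4}) give
\begin{equation}\label{Gam}
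\big\|(\Gamma^v_r)^{(j)}(M^v_r)-(\Gamma^u_r)^{(j)}(M^u_r)\big\|_p\le C\ell^{-j-1}\EE,\qquad j=0,1.
\end{equation}
The functions $\Gamma^X$ are $\FF_s$-measurable, so It\^o's formula yields
\begin{equation}\label{ito}
\E_s\Gamma^X_{t_*}(M^X_{t_*})=\E_s\Gamma^X_{s_1}(M^X_{s_1})+\int_{s_1}^{t_*}\E_s\Big[(\Gamma^X_r)'(M^X_r)\,\beta^X_r+\tfrac12J^X_r\Big]dr,
\end{equation}
where $\beta^X_r=\int K^X_{t,r}(x,y)b^X(r,y)\,dy$ and
\[J^X_r=\int\psi(z)\,g''(V^X_r(z),M^X_r-z)\Big(\|K^X_{t,r}(x,\cdot)\sigma^X(r,\cdot)\|_\HH^2-a^X_r(z)\Big)dz.\]
We compare the terms of (\ref{ito}) for $X=u$ and $X=v$.

\step{Step 2. The end points.} By (\ref{Gam}), the terms at $s_1$ differ by at most $C\EE S^{-H}$ in $L^p$. By Lemma \ref{gauss}, $\E_{t_*}\psi(X(P_0))$ is within $C\bb\delta$ of $\mathcal N\psi(M^X_{t_*},\hat V_{t_*})$. The coefficients in $\hat V_{t_*}$ and in $V^X_{t_*}(z)$ differ by at most
\[C\big(\delta+|X_{t_*}(r,y)-M^X_{t_*}|+|o(r,y)|+|M^X_{t_*}-z|\big).\]
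By (\ref{r3}), the two middle terms have $L^p$ norm at most $C\bb\delta\,\omega_\eps(x,y)$. Using (\ref{K1}), we get $|\hat V_{t_*}-V^X_{t_*}(z)|\le C\delta^2(\xi+|M^X_{t_*}-z|)$, with $\xi$ independent of $z$ and $\|\xi\|_p\le\bb\delta$. Hence (\ref{gb}) gives
\[\big\|\E_s[\psi(X(P_0))-\Gamma^X_{t_*}(M^X_{t_*})]\big\|_p\le C\bb\delta\le C\EE.\]

\step{Step 3. The drift.} Let $B$ be an $\FF_s$-measurable function with $|B|+\ell|B'|\le C$, and let $\xi$ be a bounded random variable. We claim that
\begin{equation}\label{weight}
\big\|\E_{r-\theta}[B(M^u_r)\,\xi]\big\|_p\le C\sup_{r-\theta\le r'<r}\Big(\frac{r-r'}\theta\Big)^H\|\E_{r'}\xi\|_p.
\end{equation}
Let $r_j=r-2^{-j}\theta$ and $B_j=B(M^u_{r_j})$. Then
\[\E_{r_0}[B(M^u_r)\xi]=B_0\,\E_{r_0}\xi+\sum_{j\ge0}\E_{r_0}\big[(B_{j+1}-B_j)\,\E_{r_{j+1}}\xi\big].\]
By (\ref{bdg}) and (\ref{K1}), $\|B_{j+1}-B_j\|_{2|r_0}\le C\ell^{-1}(2^{-j/2}\ell+\bb2^{-j}\theta)\le C2^{-j/2}$. The claim follows from (\ref{cs}), because $\sum_j2^{j(H-1/2)}<\infty$.

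Now $|\beta^v_r|\le\bb$, and $|\beta^v_r-\beta^u_r-\zeta_r|\le C\bb\delta/\ell$ by (\ref{K3}). We use (\ref{Gam}), and then (\ref{weight}) with $B=\ell(\Gamma^u_r)'$ and $\xi=\zeta_r$, together with (\ref{z1}). This gives
\[\big\|\E_s[(\Gamma^v_r)'(M^v_r)\beta^v_r-(\Gamma^u_r)'(M^u_r)\beta^u_r]\big\|_p\le C\bb(1+\Lambda)\EE\,\theta^{-2H}.\]
The integral in $r$ is at most $C\bb S^{1-2H}(1+\Lambda)\EE\le Cc_0(1+\Lambda)\EE S^{-H}$.

\step{Step 4. Reduction of $J^v-J^u$ to three variables.} For $y_1,y_2\in Q$ and $i=1,2$, let $P_i=(r,y_i)$ and $\sigma_i(z)=\sigma(P_i,z+o(P_i))$. Recall that $o(P_0)=0$, and set
\begin{gather*}
U^X=\big(X_r(P_i)-o(P_i)\big)_{i=0,1,2}\in\RR^3,\qquad\omega=\omega_\theta(x,y_1)+\omega_\theta(x,y_2),\\
\phi(w)=\ell^2\int\psi(z)\,g''(V^u_r(z),w_0-z)\big[\sigma_1(w_1)\sigma_2(w_2)-\sigma_1(z)\sigma_2(z)\big]dz,\\
d\mathfrak m_r=\ell^{-2}G_\theta(x,y_1)G_\theta(x,y_2)\,f(dy_1,dy_2).
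\end{gather*}
Then $J^u_r=\int\phi(U^u)\,d\mathfrak m_r$.

To turn $J^v_r$ into $\int\phi(U^v)\,d\mathfrak m_r$, we first replace $\sigma^v(r,y,\cdot)$ by $\sigma(r,y,\cdot)$. By (\ref{hs}) the error is at most $C\eps^\gamma/\theta$. The bracket is then bounded by $C(|U^v_1-U^v_0|+|U^v_2-U^v_0|+|U^v_0-z|)$, and $\|U^v_i-U^v_0\|_p\le C\bb\ell\omega$ by (\ref{r3}). Next we replace $V^v$ by $V^u$ and $K^v$ by $K^u$. By (\ref{gb}), (\ref{V}), (\ref{K1}) and (\ref{K3}), this costs at most $C\bb\ell(\eps/\theta)^\gamma/\theta$ in $L^p$. Since $\eps^\gamma\le\ell(\eps/\theta)^\gamma=\delta(\eps/\theta)^\nu$,
\[\Big\|J^v_r-\int\phi(U^v)\,d\mathfrak m_r\Big\|_p\le C\bb\delta\,\mu^\nu/\theta.\]
The integral of this bound in $r$ is at most $C\EE$.

Let $\varpi=\omega^2+\ell\rho(y_1)^{-2H}+\ell\rho(y_2)^{-2H}$. By (\ref{pot}), (\ref{bord}) and (\ref{K1}), $\int\varpi\,d\mathfrak m_r\le C/\theta$. Thus (\ref{goal}) will follow once we prove that, for some $c>0$,
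\begin{equation}\label{gain}
\big\|\E_s[\phi(U^v)-\phi(U^u)]\big\|_p\le C(S^{-H}+c_0\Lambda)\,\EE\,\mu^c\,\varpi.
\end{equation}

Let $\lambda=S^H\mu^{\nu/2}\le c_0\mu^{\nu/2}$. Let $\sigma_i^\flat$ be the convolution of $\sigma_i$ with a smooth mollifier of width $\lambda\ell$, and let $\sigma_i^\sharp=\sigma_i-\sigma_i^\flat$. These functions are bounded and Lipschitz uniformly in all parameters, and
\[|\sigma_i^\sharp|\le C\lambda\ell,\qquad|(\sigma_i^\flat)''|\le C/(\lambda\ell).\]
Define $\phi^\flat$ as $\phi$, with $\sigma_1^\flat(w_1)\sigma_2^\flat(w_2)$ in place of $\sigma_1(w_1)\sigma_2(w_2)$. We prove (\ref{gain}) separately for $\phi-\phi^\flat$ and for $\phi^\flat$.

\step{Step 5. The rough part.} The function $B(w_0)=\ell^2\int\psi(z)g''(V^u_r(z),w_0-z)\,dz$ satisfies $|B|+\ell|B'|\le C$, and
\[(\phi-\phi^\flat)(w)=B(w_0)\sigma_1^\sharp(w_1)\sigma_2(w_2)+B(w_0)\sigma_1^\flat(w_1)\sigma_2^\sharp(w_2).\]
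The two terms are handled in the same way. With $\xi=\sigma_1^\sharp(U^v_1)-\sigma_1^\sharp(U^u_1)$, the increment of the first one is
\[\sigma_1^\sharp(U^v_1)\big[B(U^v_0)\sigma_2(U^v_2)-B(U^u_0)\sigma_2(U^u_2)\big]+\sigma_2(U^u_2)\,B(M^u_r)\,\xi.\]
By (\ref{r4}), the first summand has $L^p$ norm at most $C\lambda\EE$. In the second one we replace $\sigma_2(U^u_2)$ by the bounded $\FF_{r-\theta}$-measurable variable $\sigma(P_2,u_{r-\theta}(P_2))$. Since $\|\xi\|_p\le C\EE$, (\ref{cs}) and (\ref{r1}) show that this changes its conditional expectation given $\FF_s$ by at most $C\ell\EE$ in $L^p$.

Mollification commutes with translations. Hence $\xi=\tilde\psi(v(P_1))-\tilde\psi(u(P_1))$ for a {\em deterministic} function $\tilde\psi$ bounded by $C\lambda\ell$. By the definition of $\Lambda$, for $r-\theta\le r'<r$,
\[\|\E_{r'}\xi\|_p\le C\lambda\ell\,\Lambda\EE\big[(r-r')^{-H}+\rho(y_1)^{-2H}\big].\]
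So (\ref{weight}) gives $\|\E_{r-\theta}[B(M^u_r)\xi]\|_p\le C\lambda\Lambda\EE\varpi$. The total is at most $C\EE(\lambda+\ell+\lambda\Lambda\varpi)$, which is of the form (\ref{gain}).

\step{Step 6. The smooth part.} Let $\one=(1,1,1)$ and $W(w)=1+(|w_1-w_0|+|w_2-w_0|)/\ell$. This weight is invariant under translations along $\one$. By (\ref{gb}),
\begin{equation}\label{phi}
|\phi^\flat|\le C\ell W,\qquad|\nabla\phi^\flat|\le CW,\qquad|\nabla^2\phi^\flat|\le CW/(\lambda\ell).
\end{equation}
Using the second bound if $|w'-w|\le\ell$ and the first one otherwise, we also get
\begin{equation}\label{phi2}
|\phi^\flat(w')-\phi^\flat(w)|\le CW(w)\,|w'-w|.
\end{equation}

We freeze the coefficient on the longer scale $\Theta=\theta\mu^{-\nu/2}$. Put $L=\Theta^H$ and $r'=r-\Theta$. Since $\Theta\le\frac S2\mu^{1-\nu/2}$, we have $r'\ge s$ and
\begin{equation}\label{scales}
L=\ell\,\mu^{-\nu H/2},\qquad\eta(\Theta)\le\eta(S)(\Theta/S)^H\le c_0\,\mu^{H(1-\nu/2)}.
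\end{equation}
Let $K_i^X(s',y)$ be the kernel in (\ref{evol}) for the point $P_i$, and let $\sigma^0(s',y)=\sigma(s',y,u_{r'}(s',y))$. In this step, double integrals are over $[r',r]\times Q$. For $i=0,1,2$, set
\[Z_i=\iint K^u_i\sigma^0\,dF,\qquad Y_i=\iint(K^v_i-K^u_i)\sigma^0\,dF,\qquad\bar U_i=u_{r'}(P_i)-o(P_i),\]
and let $e=e_{r'}(P_0)$. Given $\FF_{r'}$, the vector $(Z,Y)$ is centred Gaussian, while $\bar U$, $e$ and $\phi^\flat$ are known. Define $R$ and $R'$ by
\[U^u=\bar U+Z+R,\qquad U^v=U^u+e\one+Y+R'.\]
By (\ref{bdg}), (\ref{r1}), (\ref{scales}) and the kernel bounds used for (\ref{r2}), for every $q\ge2$,
\begin{equation}\label{RYZ}
\|R\|_{q|r'}\le CL\eta(\Theta)\le C\ell\mu^{H(1-\nu)},\qquad\|Y\|_{q|r'}\le C\delta,\qquad\|Z_i-Z_0\|_{q|r'}\le C\ell\omega.
\end{equation}
Furthermore,
\begin{align*}
R'_i={}&e_{r'}(P_i)-e_{r'}(P_0)+\iint\big[K^v_i(\sigma^v-\sigma^u)+(K^v_i-K^u_i)(\sigma^u-\sigma^0)\big]dF\\
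&+\iint\big[(K^v_i-K^u_i)\,b^v+K^u_i(b^v-b^u)\big]dy\,ds'.
\end{align*}
The first difference is bounded by (\ref{r4}). The four integrals have $L^p$ norms at most $CL\EE$, $C\delta L$, $C\bb\delta\Theta^{1-H}$ and, by (\ref{z2}), $C\bb(1+\Lambda)\Theta^{1-H}\EE$. Hence
\begin{equation}\label{Rp}
\|R'\|_p\le C\EE\big[\omega\mu^{\nu^2/2}+(1+\Lambda)\eta(\Theta)\big].
\end{equation}
Finally, by the choice of $o$, $U^u_i-U^u_0=(u_r-u_s)(P_i)-(u_r-u_s)(P_0)$. By (\ref{r2}) and (\ref{RYZ}), the variable $\bar W=W(U^u)+(|R|+|Y|)/\ell$ therefore satisfies $\|\bar W\|_{q|s}\le C\omega$. At all the points used below, $W\le C\bar W$.

We remove $R'$, $R$, $Y$ and $e$ in turn from $\E_s[\phi^\flat(U^v)-\phi^\flat(U^u)]$. Each error is measured in $L^p$ by means of (\ref{cs}).

(a) By (\ref{phi2}), replacing $U^v$ by $U^u+e\one+Y$ costs at most $C\omega\|R'\|_p$. By (\ref{Rp}) and (\ref{scales}), this is of the form (\ref{gain}).

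(b) By (\ref{phi}), replacing $U^u$ by $\bar U+Z$ in both terms of $\phi^\flat(U^u+e\one+Y)-\phi^\flat(U^u)$ changes this difference by at most $C\bar W|R|(|e|+|Y|)/(\lambda\ell)$. The cost is at most $C\omega\EE S^{-H}\mu^{H(1-\nu)-\nu/2}$. The exponent is positive because $\nu<H\wedge\frac14$.

(c) Let $\operatorname{Cov}$ and $\operatorname{Var}$ be conditional on $\FF_{r'}$. Gaussian integration by parts gives, for $a\in[0,1]$,
\[\frac d{da}\E_{r'}\phi^\flat(\bar U+e\one+Z+aY)=\sum_{i,j}\operatorname{Cov}(Y_i,Z_j+aY_j)\,\E_{r'}\partial_{ij}\phi^\flat(\bar U+e\one+Z+aY).\]
By (\ref{pot}), (\ref{K1}) and (\ref{K3}), these covariances are bounded by
\[C\int_0^\Theta(\eps/\vartheta)^\gamma\vartheta^{2H-1}d\vartheta\le C\delta L\mu^\nu.\]
So removing $Y$ costs at most $C\omega\delta L\mu^\nu/(\lambda\ell)=C\omega\delta S^{-H}\mu^{\nu(1-H)/2}$.

(d) There remains
\[\E_{r'}\big[\phi^\flat(\bar U+Z+e\one)-\phi^\flat(\bar U+Z)\big]=e\int_0^1\E_{r'}\big[\one\cdot\nabla\phi^\flat(\bar U+Z+ae\one)\big]da.\]
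With all functions evaluated at $\bar U+Z+ae\one$, another integration by parts gives
\[\operatorname{Var}(Z_0)\,\E_{r'}[\one\cdot\nabla\phi^\flat]=\E_{r'}[Z_0\phi^\flat]-\sum_i\operatorname{Cov}(Z_0,Z_i-Z_0)\,\E_{r'}\partial_i\phi^\flat.\]
Since $\theta\le\Theta\le S-\theta$, (\ref{K1}) and (\ref{K2}) show that $\operatorname{Var}(Z_0)$ is of order $L^2$. By (\ref{phi}) and (\ref{RYZ}),
\[\big|\E_{r'}[\one\cdot\nabla\phi^\flat]\big|\le C\omega\,(\ell/L)\,(\E_{r'}\bar W^2)^{1/2}.\]
As $\|e\|_p\le C\EE$, this last term contributes at most $C\omega^2\EE\mu^{\nu H/2}$.

This proves (\ref{gain}), hence (\ref{goal}) and the lemma. \qquad$\Box$

\section{A lower bound}

Let $\mathcal G$ be the $\sigma$-field generated by the increments $F(]t_i,t_{i+1}]\times\Box)$, where $\Box$ runs over the cells. If $\tau=0$, all time intervals are allowed. The schemes are $\mathcal G$-measurable. The following result is an analogue of the lower bound of \cite{DG}.

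\begin{Th}\label{lower}
Under the hypotheses of Theorem \ref{main}, let $t\in]0,T]$ and $x\in Q\setminus\partial Q$. There is $c>0$ such that, for $\eps$ small enough, every square integrable $\mathcal G$-measurable variable $\Xi$ satisfies
\[\E\big(|u(t,x)-\Xi|^2\big)\ge c\,\big(n^{-(2-\alpha)}+\tau^{1-\frac\alpha2}\big).\]
\end{Th}
\pf Let $l=h\vee\sqrt\tau$, and let $\mathsf p$ be the heat kernel of $\RR^d$. Fix a nonzero smooth function $\Phi_0\ge0$ with compact support in $]0,1[^{1+d}$, and put $\Phi(r,y)=\Phi_0(\frac{r-r_0}{l^2},\frac{y-y_0}l)$.

If $\tau>h^2$, take $r_0=\underline t-2\tau$, $y_0=x$ and $\varphi=-l^2\partial_r\Phi$. On the support of $\Phi$ we have $\tau\le t-r\le3\tau$ and $|x-y|^2\le d\,(t-r)$, so that $l^2\partial_r\mathsf p_{t-r}(x-y)\ge cl^{-d}$.

If $\tau\le h^2$, take $r_0=t-2h^2$, $y_0=h\lfloor x/h\rfloor+(2h,0,\dots,0)$ and $\varphi=l\,\partial_{y_1}\Phi$. On the support of $\Phi$ we have $-l\,\partial_{y_1}\mathsf p_{t-r}(x-y)\ge cl^{-d}$.

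In both cases $\varphi$ has integral zero on every space-time cell, and $G-\mathsf p$ stays bounded on its support as $l\to0$. An integration by parts gives, for small $l$,
\[\iint\varphi(r,y)\,G_{t-r}(x,y)\,dy\,dr\ge cl^2,\qquad\iint|\varphi(r,y)|\,G_{t-r}(x,y)\,dy\,dr\le Cl^2.\]

Since $\|k\|_\HH^2=c\int|\hat k(\xi)|^2|\xi|^{\alpha-d}d\xi$, Plancherel's formula and scaling show that $k\mapsto\iint\varphi k$ is a linear form of norm at most $Cl^{1+\alpha/2}$ on $L^2([r_0,t];\HH)$. Let $\Upsilon$ be the Wiener integral of its Riesz representative. Then $\|\Upsilon\|_2\le Cl^{1+\alpha/2}$. This variable is uncorrelated with the Gaussian variables generating $\mathcal G$, hence independent of $\mathcal G$. Also $\E_{r_0}\Upsilon=0$. Therefore
\[\E[(u(t,x)-\Xi)\Upsilon]=\iint\varphi(r,y)\,G_{t-r}(x,y)\,\E\sigma(r,y,u(r,y))\,dy\,dr+O(l^2\|\Upsilon\|_2),\]
where the last term comes from the drift on $[r_0,t]$. The function $\E\sigma(r,y,u(r,y))$ is continuous and bounded below, so the right side is at least $cl^2$ for small $l$. Schwarz's inequality gives $\|u(t,x)-\Xi\|_2\ge cl^{1-\alpha/2}$. \qquad$\Box$

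\appendix
\section{Appendix}

By the method of images, $G$ and its first derivatives satisfy the usual Gaussian upper bounds on $]0,T]$. Let $\theta\le\theta'$, $D=\theta'-\theta+|x-x'|^2$ and $k=G_\theta(x,\cdot)-G_{\theta'}(x',\cdot)$. Those bounds and (\ref{pot}) give
\begin{equation}\label{G}
|k|_1+\theta^{1-2H}[k]\le C\,(1\wedge D/\theta)^{1/2}.
\end{equation}
Since $2H<1$, they also give
\begin{equation}\label{bord}
\int_QG_\theta(x,y)\,\rho(y)^{-2H}dy\le C\theta^{-H}.
\end{equation}
The next lemma plays the role of the Green function estimates of \cite{G1,G2,MM}. We need weighted versions and a lower bound.

\begin{lemma}
Let $\theta=t-r>0$, $\bar\theta=\theta+\eps^X$, $K^X=K^X_{t,r}(x,\cdot)$ and $\omega_\theta=\omega_\theta(x,\cdot)$. Then $K^X\ge0$, and there is a constant $A\ge1$ such that, for every $q>0$,
\begin{gather}
|K^X|_1\le1,\qquad|K^X\omega_{\bar\theta}^q|_1\le C_q,\qquad[K^X]\le C\bar\theta^{2H-1},\label{K1}\\
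\|K^X\|_\HH^2\ge c\,\bar\theta^{2H-1}\quad\text{if }A\bar\theta\le\rho(x)^2\text{ (and $r<\underline t$ when $X=v$)},\label{K2}\\
|(K^v-K^u)\,\omega_{\theta+\eps}|_1+\theta^{1-2H}[K^v-K^u]\le C\chi(\theta)^\gamma,\label{K3}\\
\Big|\int_Q(\hat G_{\underline t}-G_t)(x,y)\,u_0(\kappa_n(y))\,dy\Big|\le C\delta\chi(t)^\nu.\label{K4}
\end{gather}
If $(t,x)$ and $(t',x')$ are grid points with $r<t\le t'$, then
\begin{equation}\label{K5}
|K^v_{t,r}(x,\cdot)-K^v_{t',r}(x',\cdot)|_1\le C(D/\theta)^{\gamma/2}.
\end{equation}
\end{lemma}
\pf {\em Random walks.} The matrices $\mathcal S_\theta$ are the transition matrices of a symmetric random walk $\xi$ on $h\mathbb Z^d$, killed or reflected at $\partial Q$. For the implicit scheme,
\begin{equation}\label{sub}
(1-\tau\Delta_n)^{-j}=\E\,e^{\tau T_j\Delta_n},
\end{equation}
where $T_j$ is a sum of $j$ independent standard exponential variables. In all three cases, Rosenthal's inequality gives $\E|\xi_\theta|^q\le C_q(\theta+\eps)^{q/2}$ for the free walk started at $0$.

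The kernel on $Q$ is a signed sum of the free kernel over the images of $y$. Each image is at least as far from $x$ as $y$ is. This proves the first two bounds in (\ref{K1}). For $y\notin\partial Q$, the images other than $y$ lie outside $Q$. So if $x$ is a node and $a\le\rho(x)$, the measure $\mathcal S_\theta(x,\cdot)$ gives mass at least $1-2\PP(|\xi_\theta|\ge a)$ to the ball of centre $x$ and radius $a$. The same statements hold for $G$, with Brownian motion. Thus, under the condition in (\ref{K2}), $K^X$ has mass at least $\frac12$ in a ball of radius $C\bar\theta^{1/2}$. This gives (\ref{K2}), since $2H-1=-\alpha/2$.

{\em Comparison of the kernels.} Let $(\varphi_k)$ be the orthonormal products of sines (Dirichlet) or cosines (Neumann). Then
\[G_\theta(x,y)=\sum_ke^{-\pi^2|k|^2\theta}\varphi_k(x)\varphi_k(y),\qquad\hat G_{\theta'}(x,y)=\sum_{\max k_i<n}s_k\,\varphi_k(\kappa_n(x))\varphi_k(\kappa_n(y)).\]
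Here $s_k$ is $e^{-\theta'\lambda_k}$, $(1+\tau\lambda_k)^{-\theta'/\tau}$ or $(1-\tau\lambda_k)^{\theta'/\tau}$, with $\lambda_k=4n^2\sum_i\sin^2\frac{\pi k_i}{2n}$. We have $4|k|^2\le\lambda_k\le\pi^2|k|^2$ and $\pi^2|k|^2-\lambda_k\le Ch^2|k|^4$. For the explicit scheme, $\tau\lambda_k\le2\bar q$, so that $|1-\tau\lambda_k|\le e^{-c\tau\lambda_k}$. Suppose that $\theta\ge(d+6)\eps$ and $|\theta'-\theta|\le2\tau$. Then
\[|s_k|\le C(1+\theta|k|^2)^{-d-4},\qquad|s_k-e^{-\pi^2|k|^2\theta}|\le C\eps\,(|k|^2+\theta|k|^4).\]
The second bound is obtained by adding the errors $C\tau^2\lambda_k^2$ of the time steps. Taking a geometric mean,
\[|s_k-e^{-\pi^2|k|^2\theta}|\le C(\eps/\theta)^{1/2}(1+\theta|k|^2)^{-d/2-1}.\]
Also $|\varphi_k\circ\kappa_n-\varphi_k|\le Ch|k|$, and $h|k|\ge1$ for the missing modes. Summing over $k$, we get
\[|\hat G_{\theta'}-G_\theta|_\infty\le C(\eps/\theta)^{1/2}\theta^{-d/2}.\]
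Split $Q$ according to whether $\omega_\theta\le a$, for $a\ge1$. This gives
\[|(\hat G_{\theta'}-G_\theta)(x,\cdot)\,\omega_\theta|_1\le Ca^{d+1}(\eps/\theta)^{1/2}+C_qa^{-q}.\]
For any $\gamma'<\frac12$, a suitable choice of $a$ and $q$ makes this at most $C(\eps/\theta)^{\gamma'}$. With (\ref{pot}), we obtain (\ref{K3}), even with the exponent $\gamma'$, and the last bound in (\ref{K1}), for $\theta\ge(d+6)\eps$.

Let now $\theta<(d+6)\eps$. If $\tau\le h^2$, then $K^v\le h^{-d}$ gives $[K^v]\le C\eps^{-\alpha/2}$. Otherwise the scheme is implicit. The kernel of the space scheme at time $\vartheta$ is at most $C(1+\vartheta^{-d/2})$, by its expansion. Hence (\ref{pot}) and (\ref{sub}), with $j\ge1$ and $\alpha<2$, give
\[[K^v]\le C\,\E\big(1+(\tau T_j)^{-\alpha/2}\big)\le C\eps^{-\alpha/2}.\]
This completes the proof of (\ref{K1}), which implies (\ref{K3}) in this range of $\theta$.

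{\em Proof of (\ref{K4}).} We have $|u_0(\kappa_n(y))-u_0(x)|\le C(t+\eps)^H\omega_{t+\eps}(x,y)$. By the weighted $L^1$ bounds above, replacing $u_0(\kappa_n(y))$ by $u_0(x)$ costs at most $C(t+\eps)^H\chi(t)^\gamma\le C\delta\chi(t)^\nu$. There remains $u_0(x)$ times the difference of the total masses, which is zero in the Neumann case. In the Dirichlet case, this difference is at most $C\chi(t)^{\gamma'}$ for $\gamma'\in]\gamma,\frac12[$. By the first part of the proof, it is also at most $C_q(\sqrt{t+\eps}/\rho(x))^q$ for every $q>0$. It is therefore at most $C\chi(t)^\gamma(t+\eps)^H\rho(x)^{-2H}$. We conclude with $|u_0(x)|\le C\rho(x)^{2H}$.

{\em Proof of (\ref{K5}).} By (\ref{G}) and (\ref{K3}), the left side is at most $C(1\wedge\frac{D+\eps}\theta)^\gamma$. This suffices if $D\ge\eps/2$. Let $D<\eps/2$. If $\tau\le h^2$, then $x=x'$. The left side is then also at most $4d\,D/h^2\le C(D/\eps)^\gamma$, and we take the geometric mean of the two bounds. If $\tau>h^2$, then $t=t'$ and the scheme is implicit. We apply (\ref{sub}), with $j\tau=t-\underline r\ge\theta$, to the bound just proved for the space scheme. By contractivity, the left side is at most $C\,\E(D/(T\wedge\tau T_j))^{\gamma/2}\le C(D/\theta)^{\gamma/2}$. \qquad$\Box$

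\medskip
The last lemma is a special case of the stochastic sewing lemma \cite{L}.

\begin{lemma}\label{sew}
Let $p\ge2$ and let $\zeta$ be a bounded progressively measurable process on an interval $I$. If $\|\E_s\int_s^{s'}\zeta_r\,dr\|_p\le a(s'-s)^{1-H}$ for all $s<s'$ in $I$, then $\|\int_I\zeta_r\,dr\|_p\le Ca|I|^{1-H}$.
\end{lemma}
\pf Let $\Sigma_j$ be the sum of $\E_s\int_s^{s'}\zeta_r\,dr$ over the $2^j$ dyadic subintervals $[s,s']$ of $I$. The difference $\int_I\zeta_r\,dr-\Sigma_j$ is a sum of $2^j$ martingale differences of size $O(2^{-j})$, so it tends to $0$ in $L^p$. Similarly, $\Sigma_{j+1}-\Sigma_j$ is a sum of $2^j$ martingale differences of $L^p$ norm at most $2a(2^{-j}|I|)^{1-H}$. By Burkholder's inequality, its norm is at most $Ca|I|^{1-H}2^{-j(1/2-H)}$. These bounds are summable, and $\|\Sigma_0\|_p\le a|I|^{1-H}$. \qquad$\Box$

\end{document}
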